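# The Mixing Parameter of a Three-Dimensional Electromagnetic Barrel Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Berry–Robnik mixing parameter $q$ of the perfectly conducting barrel billiard, the cut ellipsoid with which Alt et al. modelled their superconducting microwave cup. For all heights outside a set of Hausdorff dimension zero we prove that the Maxwell eigenmodes split into a regular and an irregular family. The fraction $q$ of irregular modes equals the Liouville measure of the rays that hit the bottom. No ergodicity is assumed. We reduce $q$ to a quadrature and enclose it between two closed expressions. For the dimensions of the cup they give $q<0.38$, which excludes the earlier classical estimate of 45% and is compatible with the measured 25%. We also prove that a positive fraction of the levels forms doublets, so that the Berry–Robnik spacing distribution is not the high-frequency limit.

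PACS number(s): 05.45.Mt, 03.65.Sq, 41.20.Jb

## I. INTRODUCTION

A typical billiard is neither integrable nor ergodic. Percival [1] conjectured that its high-lying eigenmodes fall into a regular and an irregular family, each living on its own part of phase space. Berry and Robnik [2] based their theory of level statistics on this picture. Its mixing parameter $q$ is the fraction of irregular levels, and it is postulated to equal the Liouville measure of the chaotic region. In a three-dimensional cavity $\mathcal G$ the modes in question solve the vector problem

$$\operatorname{curl}\operatorname{curl}E=k^2E,\qquad \operatorname{div}E=0,\qquad n\times E|_{\partial\mathcal G}=0. \tag{1}$$

Alt et al. [3] tested the postulate on 286 resonances of a superconducting cup and found $q\approx25\%$. A simulation of the corresponding barrel billiard [4] gave a chaotic measure of about 45%. They attributed the difference to the limited accuracy of the level statistics.

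Proofs of Percival's conjecture are scarce. Marklof and O'Keefe [5] treated certain quantum maps. The closest result to ours is due to Gomes [6], who proved it for the scalar planar mushroom billiard and almost every stalk length. He used explicit Bessel modes and the ergodicity of the chaotic region, through a theorem of Galkowski [7]. The idea of varying a length goes back to Hassell [8] and has recently produced bouncing ball modes [9]. We use it as well.

In this article we prove the splitting for the electromagnetic barrel billiard and calculate its mixing parameter. Ergodicity, which is not known here, is replaced by the positivity of the radiation pressure on the bottom. Explicit modes are replaced by an energy estimate for two conserved quantities.

Three-dimensional cavities have since been measured with much larger level sequences [10], and the scalar problem in the uncut ellipsoid was analyzed in Ref. [11]. We know of no published proof of Percival's conjecture for a three-dimensional billiard or for vector waves.

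## II. MODEL

Let $0<a<b<c$ and $A=\operatorname{diag}(a^2,b^2,c^2)$, and let $\mathcal E$ be the ellipsoid $x\cdot A^{-1}x<1$. The cavity is

$$\mathcal G_h=\mathcal E\cap\{-h<z<0\},\qquad 0<h<c, \tag{2}$$

with its lid at $z=0$ and its bottom at $z=-h$. Bars refer to the uncut half ellipsoid $\mathcal G_c$. With $\eta=h/c$ and $v(t)=(3t-t^3)/2$ one has $|\mathcal G_h|=v(\eta)|\mathcal G_c|$.

Let $\mu$ be the normalized Liouville measure on $\mathcal G_h\times S^2$. Denote by $\mathcal C$ the set of rays that eventually hit the bottom and by $\mathcal R$ its complement, and put $q=\mu(\mathcal C)$.

The ellipsoidal coordinates $s_0,s_1,s_2$ of a point are the eigenvalues of $M=A-xx^T$. For a unit direction $\xi$ put

$$\xi\cdot\operatorname{adj}(M-\lambda)\,\xi=\lambda^2-F_1\lambda+F_2=(\lambda-\lambda_1)(\lambda-\lambda_2), \tag{3}$$

where adj is the adjugate matrix. The caustic parameters $\lambda_1\le\lambda_2$ are the eigenvalues of $M$ compressed to the plane $\xi^\perp$. They are constant along a line. They are also conserved at the curved wall and at the lid, where $n$ is an eigenvector of $M$. Interlacing of eigenvalues gives

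$$0\le s_0\le a^2\le s_1\le b^2\le s_2\le c^2,\qquad s_0\le\lambda_1\le s_1\le\lambda_2\le s_2. \tag{4}$$

Hence $s_1$ stays in $J_1=[\max(a^2,\lambda_1),\min(b^2,\lambda_2)]$ and $s_2$ in $J_2=[\max(b^2,\lambda_2),c^2]$. Since $z^2=\prod_i(c^2-s_i)/[(c^2-a^2)(c^2-b^2)]$, a ray of the uncut billiard obeys $|z|\le Z$, where

$$Z^2=c^2\,\frac{c^2-\max(a^2,\lambda_1)}{c^2-a^2}\;\frac{c^2-\max(b^2,\lambda_2)}{c^2-b^2}. \tag{5}$$

Almost every ray comes arbitrarily close to this bound. For nondegenerate caustics, the billiard map of $\mathcal E$ is a translation on tori covering $J_1\times J_2$, and its frequencies are analytic in $(\lambda_1,\lambda_2)$ [12]. Dragović and Radnović [13] proved that the frequency map is injective on each connected component of these parameters. Its image is therefore open, and no resonance holds identically. By analyticity almost every torus is nonresonant, and on such a torus the impact points are dense in $J_1\times J_2$. Up to null sets we thus have

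$$\mathcal R=\{Z<h\},\qquad \mathcal C=\{Z>h\},\qquad 1-q=\frac{\bar\mu(Z<h)}{v(\eta)}. \tag{6}$$

The motion on $\mathcal R$ is integrable, so any chaotic region lies in $\mathcal C$.

## III. RESULTS AND DISCUSSION

### A. Density of eigenmodes

Let $E_j$ be any real orthonormal basis of modes of $\mathcal G_h$, with $0<k_1\le k_2\le\dots$. Their Husimi distributions are the probability measures

$$d\mu_j=(k_j/2\pi)^3\,|\langle E_j,g_{x,\xi}\rangle|^2\,dx\,d\xi .$$

Here $g_{x,\xi}$ is the normalized Gaussian packet at $x$ with width $k_j^{-1/2}$ and wave vector $k_j\xi$, and the three field components are summed over. We use the standard semiclassical calculus [14], with $\hbar$ denoting the inverse wave number.

In a Lipschitz cavity the number of modes below $k$ is asymptotic to $|\mathcal G|k^3/3\pi^2$ [15]. Away from the walls, finite propagation speed and the usual Tauberian argument give the local Weyl law of free space with two polarizations. This already accounts for the total count, so no weight remains for the walls and edges. Hence, weakly,

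$$\frac1N\sum_{j\le N}\mu_j\to\mu. \tag{7}$$

We call the level $k_j$ *regular*, and write $j\in\mathcal I$, if

$$|k_j-\bar k_i|\le\exp\big(-\bar k_i^{1/2}\big) \tag{8}$$

for some level $\bar k_i$ of the uncut cavity. This definition involves only the two spectra.

**Result 1.** *Fix $a<b<c$. For every $h$ the set $\mathcal I$ has lower density at least $1-q$. For all $h\in(0,c)$ outside a set of Hausdorff dimension zero,*

$$\frac1N\sum_{j\le N,\ j\in\mathcal I}\mu_j\to\mu|_{\mathcal R},\qquad \frac1N\sum_{j\le N,\ j\notin\mathcal I}\mu_j\to\mu|_{\mathcal C}. \tag{9}$$

In particular, the irregular levels have density exactly $q$. Apart from a subsequence of density zero, each regular mode concentrates on $\mathcal R$ and each irregular mode on $\mathcal C$. The proof has three steps.

**Counting the regular levels.** Write $F=(F_1,F_2)$. In Appendix 1 we choose the modes $\bar E_i$ so that they carry labels $\sigma_i\in\mathbb R^2$ with two properties.

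(a) The $\sigma_i$ are asymptotically distributed like $F$ under $\bar\mu$.

(b) Let $X$, a subset of the closed ellipsoid, and $\Sigma\subset\mathbb R^2$ be compact, and suppose that no ray through a point of $X$ has $F\in\Sigma$. Then for $\sigma_i\in\Sigma$ the $H^1$ norm of $\bar E_i$ on a fixed neighbourhood of $X$ is $O(e^{-\delta\bar k_i})$, with $\delta>0$.

Let $H_0(\mathrm{curl})$ be the space of fields in $\mathcal G_h$ that are square integrable together with their curl and satisfy the wall condition. Call $u$ in this space a quasimode with wave number $\kappa\ge1$ and error $\varepsilon$ if

$$|\langle\operatorname{curl}u,\operatorname{curl}W\rangle-\kappa^2\langle u,W\rangle|\le\varepsilon\|W\|_{H(\mathrm{curl})} \tag{10}$$

for all $W$ in the space. Expand $u$ in the $E_j$ and the curl-free fields. Since $|k^2-\kappa^2|\ge|k-\kappa|\sqrt{1+k^2}$, the part of $u$ outside a window $|k_j-\kappa|\le r\le1$ has norm at most $\varepsilon/r$.

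Take for $X$ the two caps $|z|\ge h$, and any $\Sigma$ allowed by (b). Choose a smooth cutoff $0\le\chi\le1$ that vanishes on $X$ and equals 1 outside the neighbourhood in (b). For $u=\chi\bar E_i$ and $\kappa=\bar k_i$, the expression in Eq. (10) equals

$$\langle\nabla\chi\times\bar E_i,\operatorname{curl}W\rangle-\langle\operatorname{curl}\bar E_i,\nabla\chi\times W\rangle .$$

For $\sigma_i\in\Sigma$ the error is therefore $O(e^{-\delta\bar k_i})$. Consequently the sum of $\langle E_j,\chi\bar E_i\rangle^2$ over the $j$ in the window (8) tends to 1. On the other hand, Bessel's inequality gives $\sum_i\langle\chi E_j,\bar E_i\rangle^2\le1$ for each $j$. Summing over both indices,

$$\#\{j\in\mathcal I:k_j\le k+1\}\ge\#\{i:\sigma_i\in\Sigma,\ \bar k_i\le k\}-o(k^3). \tag{11}$$

The allowed sets $\Sigma$ exhaust an open set that contains all values of $F$ with $Z<h$. By (a), Eq. (6) and Weyl's law, $\mathcal I$ has lower density at least $1-q$.

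**Regular levels hardly move with the bottom.** Choose a smooth vector field $V$ tangent to the ellipsoid and to the lid, with $V_z=-1$ near $z=-h$. For small $|t|$ its flow maps $\mathcal G_h$ onto $\mathcal G_{h+t}$.

Pull electric fields back as one-forms. On the fixed Hilbert space $H_0(\mathrm{curl})/\nabla H^1_0$, the quadratic forms $\|\operatorname{curl}u\|_t^2$ and $\min_\phi\|u+\nabla\phi\|_t^2$ depend smoothly on $t$ in operator norm. Thus $y_j=k_j^{-2}$ are the eigenvalues of a smooth family $T(t)$ of compact positive operators, and $k_j\asymp j^{1/3}$ uniformly in $t$.

The sum $y_1+\dots+y_j$ is the maximum of $\operatorname{tr}PT(t)$ over projectors $P$ of rank $j$. It has Lipschitz constant $O(j)$ and becomes convex after adding $Cjt^2$. Hence $y_j'$ exists outside a countable set and has total variation $O(j)$.

Let $\mathcal B_j$ be the set of $t$ at which $j\in\mathcal I$ and $|k_j'|>1$. On it $|y_j'|\ge\gamma/j$ for some constant $\gamma>0$. Divide the range of $t$ into $O(j^2)$ intervals, inside each of which $y_j'$ varies by less than $\gamma/2j$. On any of them that meets $\mathcal B_j$, the function $y_j$ is monotone with $|y_j'|\ge\gamma/2j$.

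Condition (8) confines $y_j$ to $O(j)$ intervals that are independent of $t$ and have length $O(e^{-\gamma'j^{1/6}})$. Therefore $\mathcal B_j$ is covered by $O(j^3)$ intervals of length $O(je^{-\gamma'j^{1/6}})$. Every positive power of these lengths is summable, so the set of $t$ lying in infinitely many $\mathcal B_j$ has Hausdorff dimension zero.

Countably many such ranges of $t$ cover $(0,c)$. Outside a set of heights of dimension zero, all $k_j$ are thus differentiable and

$$|dk_j/dh|\le1\quad\text{for all large }j\in\mathcal I. \tag{12}$$

**Slow modes avoid the bottom.** Fix such an $h$ and put $H_j=\operatorname{curl}E_j/k_j$. Differentiating the two quadratic forms gives the usual perturbation formula (cf. Ref. [16]),

$$\frac{k_j'}{k_j}=\int_{\mathcal G_h}\Big[E_j\cdot(\nabla V)E_j+H_j\cdot(\nabla V)H_j-\tfrac12\big(|E_j|^2+|H_j|^2\big)\operatorname{div}V\Big]dx. \tag{13}$$

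It holds for every basis. Indeed, ordered differentiable levels that coincide have equal derivatives, so the perturbation matrix of a multiple level is scalar.

By Eq. (7), any subsequential limit of the first sum in Eq. (9) has the form $f\mu$ with $0\le f\le1$. Appendix 2 shows that $f$ is invariant under the billiard flow, including the reflections.

In the interior the matrix-valued limit measures obey $\xi\cdot E=0$ and $H=i\xi\times E$. For every polarization this gives

$$\operatorname{Re}(EE^*+HH^*)=|E|^2(1-\xi\xi^T).$$

On average no electric energy accumulates at the walls, by Eq. (7). The same holds for the magnetic energy, which has the same interior limit and the same total. Averaging Eq. (13) over $\mathcal I$ and using Eq. (12), we get

$$\begin{aligned}0&=\iint f\;\xi\cdot\nabla(V\cdot\xi)\,dx\,d\xi=\oint dS\int f\,(V\cdot\xi)(n\cdot\xi)\,d\xi\\&=\int_{\text{bottom}}dS\int f\,\xi_z^2\,d\xi .\end{aligned} \tag{14}$$

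The second equality uses that $f$ is constant along chords. In the third, the tangential part of $V$ drops out by the reflection law, while $V\cdot n$ is 1 on the bottom and 0 elsewhere.

The last integral is the radiation pressure on the bottom, and its integrand is nonnegative. Thus $f$ vanishes at the bottom, and by invariance on all of $\mathcal C$. We conclude that $f\mu\le\mu|_{\mathcal R}$. By the first step $f\mu$ has mass at least $1-q=\mu(\mathcal R)$, so the two measures are equal. This proves the first limit in Eq. (9), and the second follows from Eq. (7).

### B. Nearest neighbour spacing distribution

The fit in Ref. [3] superposes independent sequences for four symmetry classes. The resulting spacing distribution is bounded, so its cumulative form $I(s)$ tends to zero with $s$. This is not the limiting behaviour of the barrel. Put

$$\Lambda=c^2-\eta^2(c^2-b^2),\qquad w=\mu(\lambda_1<a^2,\ \lambda_2>\Lambda)>0 .$$

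**Result 2.** *For every $h\in(0,c)$ and every power $p$,*

$$\liminf_{N\to\infty}\frac1N\,\#\{j\le N:\ k_{j+1}-k_j\le k_j^{-p}\}\ge\frac w2. \tag{15}$$

The mean spacing is of order $k^{-2}$, so $\liminf I(s)\ge w/2$ for every $s>0$. The mechanism is the one found by Shnirelman for scalar waves [17]: the rays counted by $w$ circle the $z$ axis in either sense.

For the proof let $\Sigma$ be a compact set of values of $F$ with $0<\lambda_1<a^2$ and $\Lambda<\lambda_2<c^2$. Consider the region $s_0<a^2$, $s_2>\Lambda$, which lies in $|z|<h$. Writing $s_1=a^2+(b^2-a^2)\cos^2\theta$, we obtain smooth orthogonal coordinates $(s_0,\theta,\sqrt{c^2-s_2})$ there, with $\theta$ periodic.

By Eq. (4) and property (b), there is a cutoff $\chi(s_0,s_2)$ supported in this region such that, for $\sigma_i\in\Sigma$, the field $u=\chi\bar E_i$ is a quasimode with exponentially small error and norm tending to 1. We regard $u$ as a one-form. Functions of $D=-i\hbar\partial_\theta$ then commute with the exterior derivative and preserve the wall condition.

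Equation (A3) below holds at each point for every $\lambda$, so we may insert $\lambda=s_1(x)$. The matrix $\operatorname{adj}(M-s_1)$ has rank one and points along the $\theta$ direction. With $\lambda_1,\lambda_2$ the values belonging to $\sigma_i$, we obtain

$$(gD^2-1)\bar E_i=\hbar S\bar E_i,\qquad g=\frac{(s_1-s_0)(s_2-s_1)\,|\nabla\theta|^2}{(s_1-\lambda_1)(\lambda_2-s_1)}. \tag{16}$$

Here $S$ is a first-order operator in $\hbar\nabla$. The coefficients are smooth and bounded, uniformly for $\sigma_i\in\Sigma$.

For small $\epsilon$ the left side is elliptic in $\theta$ on $|D|<2\epsilon$. For $\psi$ supported in this range, a parametrix in $\theta$ gives

$$\|\psi(D)\chi\bar E_i\|_m\le C\hbar\,\|\psi_1(D)\chi_1\bar E_i\|_{m+1}+O(\hbar^\infty).$$

The cutoffs $\psi_1,\chi_1$ are slightly larger, and $\|\cdot\|_m$ are the semiclassical Sobolev norms. All these norms of $\bar E_i$ are bounded, by elliptic regularity in $\mathcal E$. Iteration shows that $\psi(D)u=O(\hbar^\infty)$ in each of them.

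Now let $\psi_+$ rise smoothly from 0 at $\epsilon/2$ to 1 at $\epsilon$, and put $u_\pm=\psi_+(\pm D)u$. Then $u=u_++u_-+O(\hbar^\infty)$. The two parts are complex conjugates and have separated Fourier supports. They are therefore orthogonal up to $O(\hbar^\infty)$, and their squared norms tend to $1/2$.

Moving $\psi_+(\pm D)$ from $u$ onto $W$ in Eq. (10) produces only commutators with the smooth metric coefficients. These are microlocalized in $\epsilon/2\le|D|\le\epsilon$, where $u$ is negligible. Both $u_+$ and $u_-$ are thus quasimodes with error $O(\hbar^\infty)$.

It follows that for large $i$ with $\sigma_i\in\Sigma$, the window of half-width $\bar k_i^{-p-1}$ about $\bar k_i$ contains at least two levels. By the argument of Eq. (11), the levels in these windows have lower density arbitrarily close to $w$ as $\Sigma$ grows. Each of them borders on a spacing counted in Eq. (15), and a spacing borders on only two levels. This proves Result 2.

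### C. Classical Liouville measure

It remains to calculate $q$. Let $\alpha_1\le\alpha_2$ be the eigenvalues of $A$ compressed to $\xi^\perp$. They are the sphero-conal coordinates of $\xi$, so for uniform $\xi$ their density is

$$\frac{\alpha_2-\alpha_1}{2\pi\,|\det(A-\alpha_1)\det(A-\alpha_2)|^{1/2}}.$$

For fixed $\xi$, the ellipsoid projects onto an ellipse with semiaxes $\sqrt{\alpha_i}$. Write the projected point as $y=(\sqrt{\alpha_1}u_1,\sqrt{\alpha_2}u_2)$. Then $u$ is distributed like two coordinates of a uniform point in the unit ball, with density $(3/2\pi)\sqrt{1-|u|^2}$.

The $\lambda_j$ are the eigenvalues of $\operatorname{diag}(\alpha)-yy^T$, that is, the planar elliptic coordinates of $y$. Counting all four quadrants,

$$1-|u|^2=\frac{\lambda_1\lambda_2}{\alpha_1\alpha_2},\qquad d^2y=\frac{(\lambda_2-\lambda_1)\,d^2\lambda}{|\prod_{i,j}(\alpha_i-\lambda_j)|^{1/2}}.$$

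With $P(s)=\det(A-s)(s-\lambda_1)(s-\lambda_2)$, the density of the caustic parameters under $\bar\mu$ is therefore

$$\rho=\frac{3(\lambda_2-\lambda_1)\sqrt{\lambda_1\lambda_2}}{4\pi^2}\int_{J_1}\!\int_{J_2}\frac{(\alpha_2-\alpha_1)\,d\alpha_2\,d\alpha_1}{\alpha_1\alpha_2\sqrt{P(\alpha_1)P(\alpha_2)}}. \tag{17}$$

Its domain is $0<\lambda_1<b^2$, $\max(a^2,\lambda_1)<\lambda_2<c^2$. To state closed bounds, define

$$\Psi(m)=\int_0^{\sqrt m}v\bigg(\sqrt{\frac{m-\tau^2}{1-\tau^2}}\bigg)d\tau=\tfrac12\big[(1+m)\mathsf E(m)-(1-m)\mathsf K(m)\big], \tag{18}$$

where $\mathsf E$ and $\mathsf K$ are the complete elliptic integrals with parameter $m$.

**Result 3.** *The mixing parameter is*

$$q=1-\frac1{v(\eta)}\iint_{Z<h}\rho\;d\lambda_1d\lambda_2. \tag{19}$$

*With $m_-=\eta^2(1-b^2/c^2)$ and $m_+=\eta^2(c^2-a^2)/(c^2-b^2)$, and assuming $m_+<1$ for the lower bound,*

$$1-\frac{\Psi(m_+)}{v(\eta)}\;\le\;q\;\le\;1-\frac{c\,\Psi(m_-)}{v(\eta)\sqrt{c^2-(a^2+b^2)/2}}. \tag{20}$$

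Equation (19) follows from Eqs. (6) and (17). For the bounds we note that $|u_2|<t$ has probability $v(t)$, and that $|\xi_z|$ is uniform on $[0,1]$.

For the upper bound, Eq. (5) shows that $\lambda_2>\Lambda$ implies $Z<h$. The Rayleigh principle gives

$$\lambda_2\ge\alpha_2(1-u_2^2),\qquad \alpha_2\ge c^2-d\,\xi_z^2,$$

where $d=c^2-a^2\cos^2\varphi-b^2\sin^2\varphi$ and $\varphi$ is the azimuth of $\xi$. So $Z<h$ whenever $u_2^2<(m_--\tau^2)/(1-\tau^2)$, with $\tau=\sqrt d\,|\xi_z|/c$. At fixed $\varphi$ this has probability $c\,\Psi(m_-)/\sqrt d$. Jensen's inequality in $\varphi$ gives the bound.

For the lower bound, $Z<h$ implies $\lambda_2>\Lambda'=c^2-\eta^2(c^2-a^2)$, and $\Lambda'>b^2$. Using $\alpha_2\le c^2-(c^2-b^2)\xi_z^2$ we find

$$u_2^2=\frac{(\alpha_2-\lambda_1)(\alpha_2-\lambda_2)}{\alpha_2(\alpha_2-\alpha_1)}\le\frac{\alpha_2-\Lambda'}{\alpha_2-b^2}\le\frac{m_+-\xi_z^2}{1-\xi_z^2}.$$

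This has probability at most $\Psi(m_+)$, which completes the proof. The two bounds merge for a slender barrel, $b/c\to0$.

The model of Ref. [3] has $a=29.25$ mm, $b=33.8$ mm and $h=56.1$ mm. Its text does not quote $c$, but it gives two ways to infer it:

- The stated 11% difference from the measured volume of 122.5 cm³ gives $c\approx69$ mm or $71$ mm, depending on which volume is the reference.
- The bouncing ball amplitude $\pi S/2h^2\approx0.45$, with bottom area $S=\pi ab(1-\eta^2)$, gives $c\approx67$ mm.

The bounds can be evaluated by hand. Since $\Psi'=3\mathsf E/4$, all Taylor coefficients of $\Psi$ after the first are negative. Together with $\Psi(1)=1$ this gives

$$\Psi(m)=\frac{3\pi}8\Big(m-\frac{m^2}8-\frac{m^3}{64}\Big)-\vartheta m^4,\qquad 0\le\vartheta\le0.0125 .$$

| $c$ (mm) | $v(\eta)$ | $m_-$ | $m_+$ | bounds from Eq. (20) |
|---|---|---|---|---|
| 66 | 0.9679 | 0.5330 | 0.7870 | $0.14<q<0.32$ |
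| 69 | 0.9508 | 0.5024 | 0.7134 | $0.20<q<0.35$ |
| 72 | 0.9322 | 0.4733 | 0.6502 | $0.25<q<0.38$ |

The term subtracted in the upper bound is the product of three factors: $\Psi(m_-)/\sqrt{m_-}$, $2/(3-\eta^2)$ and $[(c^2-b^2)/(c^2-(a^2+b^2)/2)]^{1/2}$. On the tabulated range the first two decrease with $c$, and their product at 72 mm exceeds 0.634. The third exceeds 0.978. Hence

$$q<0.38\qquad\text{for all }66\text{ mm}\le c\le72\text{ mm}. \tag{21}$$

The chaotic Liouville measure of this barrel therefore cannot be 45%. That figure was an area fraction in the $(z,p_z)$ plane. With three degrees of freedom a surface of section is four-dimensional and must be weighted with the flight time, so such an area need not equal $q$. The values fitted to the measured spectrum, $0.16^{+0.25}_{-0.16}$ and $0.30^{+0.20}_{-0.30}$, are both compatible with Eq. (20).

## IV. CONCLUSIONS

For the electromagnetic barrel billiard, the equality of the mixing parameter and the Liouville measure $\mu(\mathcal C)$ is a theorem for all heights outside a set of dimension zero. The common value is given by Eq. (19). The gap between 25% and 45% reported in Ref. [3] is due at least in part to the classical estimate. The spacing distribution nevertheless departs from the Berry–Robnik form, because it acquires an atom at $s=0$.

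We have not shown that the motion on $\mathcal C$ is ergodic, nor that either family has Poisson or GOE fluctuations. Results 1 and 2 are asymptotic and concern the ideal barrel. They give no error bound for 286 levels of a cup that only approximates this shape.

## APPENDIX: CONSERVED QUANTITIES AND THE REFLECTION LAW

### 1. Modes of the uncut ellipsoid

Let $(i,j,l)$ run over the cyclic permutations of the axes, with unit vectors $e_l$. Put $B=A-\lambda$, with diagonal entries $B_i=A_i-\lambda$, and $X_l=e_l\times x$. Rotations of vector fields are generated by $\mathcal L_lE=(X_l\cdot\nabla)E-e_l\times E$. Define

$$\hat Q_\lambda=-\sum_iB_jB_l\,\partial_i^2+\sum_lB_l\mathcal L_l^2=-\lambda^2\Delta-\lambda\hat F_1+\hat F_2. \tag{A1}$$

These operators quantize the integrals of Clebsch's case of rigid body motion [18]. We verify only the properties needed here.

Being built from Euclidean generators, $\hat Q_\lambda$ commutes with curl and $\Delta$. It also commutes with the reflection in the lid. The matrix $\Theta=\operatorname{adj}(M-\lambda)$ equals $\operatorname{adj}B-\sum_lB_lX_lX_l^T$, so

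$$\hat Q_\lambda=Q^0-2\sum_lB_l\,e_l\times(X_l\cdot\nabla)+\text{a constant symmetric matrix},$$

where $Q^0=-\operatorname{div}\Theta\nabla$ acts componentwise. Moreover $\hat Q_\lambda\nabla u=\nabla Q^0u$.

*Commutativity.* Put $\Gamma_l=[\partial_i^2,\mathcal L_l^2]=-[\partial_j^2,\mathcal L_l^2]$. The operator $\Delta$ commutes with all generators, and $\sum\mathcal L_l^2$ commutes with the rotations. Therefore

$$[\hat F_1,\hat F_2]=\sum_l\big[A_l(A_i-A_j)+(A_jA_l-A_iA_l)\big]\Gamma_l=0 .$$

*Wall condition.* Put $\phi=1-x\cdot A^{-1}x$ and $U=A^{-1}x$. On the wall $\Theta n=\beta n$, where

$$\beta=(s_1-\lambda)(s_2-\lambda)=\sum_ix_i^2B_jB_l/A_i .$$

Direct differentiation gives

$$\operatorname{div}(\Theta U)=\sum_i\frac{B_jB_l}{A_i}-\sum_lB_l\Big(\frac1{A_j}-\frac1{A_i}\Big)(x_i^2-x_j^2).$$

Multiply the first sum by $\sum x_i^2/A_i=1$ and use $A_i-A_j=B_i-B_j$. The result is $\operatorname{div}(\Theta U)=\beta\operatorname{div}U$ on the wall. Consequently $(Q^0+\beta\Delta)(\phi g)=0$ on the wall for every smooth $g$.

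Let $E$ be a mode of $\mathcal E$. Near the wall write $E=\nabla u+\phi Y$, with $u=0$ and $Y$ tangential on the wall. This is achieved by prescribing the first two normal derivatives of $u$. From $\operatorname{div}E=0$ we get $\Delta u=0$ on the wall, and hence also $Q^0u=0$ there. On the wall, therefore,

$$(\hat Q_\lambda+\beta\Delta)E=\nabla Q^0u+\beta\nabla\Delta u+4\,[B(x\times U)]\times Y .$$

The two gradients are normal. So is the last term, because $BU=x-\lambda U$ makes $B(x\times U)$ tangential. Since $\Delta E=-k^2E$ is normal, $\hat Q_\lambda E$ is normal too. Thus $\hat Q_\lambda$ maps each eigenspace to itself.

*Symmetry.* On the wall $E$ is normal, and $\operatorname{div}E=0$ reads

$$n\cdot\partial_nE=-(\operatorname{div}n)\,n\cdot E. \tag{A2}$$

For two modes, the boundary terms $\beta(\partial_nE\cdot E'-E\cdot\partial_nE')$ and $(e_l\times E)\cdot E'$ in Green's formula thus vanish. So $\hat F_1$ and $\hat F_2$ are commuting real symmetric operators on each eigenspace. The modes of $\mathcal G_c$ are those modes of $\mathcal E$ whose components $E_x,E_y$ are odd in $z$ and whose $E_z$ is even. They can be chosen so that

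$$\hat Q_\lambda\bar E_i=\bar k_i^2\,(\lambda^2-\sigma_{i1}\lambda+\sigma_{i2})\,\bar E_i\quad\text{for all }\lambda. \tag{A3}$$

*Property (a).* The principal symbol of $\hat F_r$ is the scalar $F_r$. By Eq. (A3) and elliptic estimates, the interior Husimi weight of $\bar E_i$ outside any fixed neighbourhood of $F=\sigma_i$ tends to zero. Equation (7) for $\mathcal G_c$ then gives (a).

*Property (b).* Fix $x\in X$ and $\sigma\in\Sigma$. The quadratic forms $F_1,F_2$ are both diagonal in an eigenbasis of $M(x)$. Their joint range on $S^2$ is thus a triangle, which by hypothesis does not contain $\sigma$. Choose an affine function $\ell$ that is positive on the triangle and negative at $\sigma$.

The operator $L=-\ell_0\Delta+\ell_1\hat F_1+\ell_2\hat F_2$ then has a positive definite principal part near $x$, with $n$ as an eigenvector on the wall. Also $L\bar E_i=\ell(\sigma_i)\bar k_i^2\bar E_i$, with $\ell(\sigma_i)$ negative and bounded away from zero for $\sigma_i$ near $\sigma$.

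Multiply this equation by $\chi^2\bar E_i$, with $\chi$ supported near $x$, and integrate by parts. By Eq. (A2) the wall term is at most $C\oint\chi^2|\bar E_i|^2$. The trace inequality allows it to be absorbed together with the lower-order terms. For large $\bar k_i$ this gives

$$\|\chi\nabla\bar E_i\|+\bar k_i\|\chi\bar E_i\|\le C\,\big\||\nabla\chi|\,\bar E_i\big\|,$$

with $C$ independent of $\chi$.

Take $\chi=\chi_0e^{\delta\bar k_i\omega}$, where $\omega\ge0$ is smooth, equals 1 near $x$, and is supported where $\chi_0=1$. For small $\delta$ the derivative of the exponential is absorbed on the left, and the remainder is $O(1)$. This is the required decay near $x$. Compactness of $X\times\Sigma$ gives (b).

### 2. Invariance of the limit density

We adapt the scalar commutator argument of Gérard and Leichtnam [19]. For a semiclassical operator $P$ supported in the interior, $\langle[\Delta,P]E_j,E_j\rangle=0$. In the limit this gives $\xi\cdot\nabla_xf=0$. So $f$ is constant along almost every chord and has boundary values.

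Near a smooth wall point use normal coordinates, with tangential variables $y$. Let $P=\chi(x)\,b(-i\hbar\partial_y)$ act on the Cartesian components, where $b$ is a polynomial of degree $m$ and $\chi$ is supported away from the edges. Green's formula gives

$$\hbar\langle[\Delta,P]E,E\rangle=\hbar\oint\big(\partial_nPE\cdot E-PE\cdot\partial_nE\big)\,dS. \tag{A4}$$

On the wall $E$ is normal, $n\cdot\partial_nE$ obeys Eq. (A2), and $P$ commutes with multiplication by $n$ up to $O(\hbar)$. The terms of order $1/\hbar$ in the integrand therefore vanish. The right side is bounded by

$$C\hbar\sum_{|\alpha|\le m+1}\int_{\partial\mathcal G_h\cap\operatorname{supp}\chi}|(\hbar\partial)^\alpha E|^2\,dS .$$

Away from the edges all semiclassical Sobolev norms of $E_j$ are bounded, by elliptic regularity. The trace inequality and interpolation then bound this expression, up to $o(1)$, by a constant times a positive power of the $L^2$ norm of $E_j$ in an arbitrarily thin wall layer. By Eq. (7) its average over $j\le N$ tends to zero. The same estimate shows that thin layers contribute negligibly to the left side of Eq. (A4).

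The principal symbol of $\hbar[\Delta,P]$ is $2i\,\xi\cdot\nabla_x(\chi b)$. Averaging Eq. (A4) over $\mathcal I$ and applying the divergence theorem, we obtain

$$\oint dS\int f\,\chi(x)\,b(\xi_{\rm tan})\,(n\cdot\xi)\,d\xi=0 .$$

Polynomials in the tangential momentum are dense, and $n\cdot\xi$ is odd under reflection. Hence $f$ takes equal values on an incident ray and its reflection, almost everywhere. Rays that graze a wall or hit an edge form a null set, so $f$ is invariant under the billiard flow.
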